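# Dead ends of almost linear and linear depth for every generating set

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every ε > 0 we give a finitely presented group which, for every finite generating set and every large ℓ, has an element of length at most ℓ and dead-end depth at least ℓ^{1−ε}. The best previous exponent was 1/2. We also construct a finitely generated group with dead ends of linear retreat depth for every finite generating set. Finally, we show that the group studied by Cleary and Riley has a generating set of bounded depth, answering their question.

## 1. Introduction

Generating sets are finite and symmetric, and |g| denotes word length. The *depth* of g is its distance to the nearest longer element. Let D_S(ℓ) be the largest depth of an element of length at most ℓ with respect to S. In an infinite group D_S(ℓ) ≤ 2ℓ+1.

The *retreat depth* of g is the least r such that g can be joined to a longer element by a path whose vertices all have length at least |g|−r. It is at most the depth. Up to an additive constant, this is Lehnert's strong depth [L]. Lower bounds for it also apply to Warshall's version [W3], in which the path must go to infinity.

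### Previous results

**For particular generating sets.** Cleary and Taback [CT] found dead ends of unbounded depth in the lamplighter group. Cleary and Riley [CR] gave the first finitely presented example,

$$G=\langle a,s,t\mid a^2,\ [a,a^t],\ [s,t],\ a^s=aa^t\rangle ,$$

with depth linear in the length for one generating set. Stein and Taback [ST] extended this to Diestel–Leader groups. Retreat depth is unbounded for standard generators of the lamplighter group and of Houghton's group H₂ [L]. These properties can disappear when the generating set changes [RW, W1].

**For every generating set.** Warshall [W3] proved that the Heisenberg group has unbounded depth, but bounded retreat depth, for every generating set. The best quantitative result I know is due to Bagnoud and Bodart [BB, Theorem 2]. It yields D_S(ℓ) ≥ cℓ^{1/2} in that group.

### New results

For n ≥ 1 let

$$\Gamma_n=\mathbb Z[t^{\pm1}]/\big((t-1)^{n+1}\big)\rtimes\mathbb Z ,$$

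where the generator of ℤ acts as multiplication by t. This group is 2-generated, torsion-free and nilpotent of class n+1, hence finitely presented. Γ₁ is the Heisenberg group.

**Theorem A.** *Let k ≥ 1. Let n be any sufficiently large odd integer, or let n = k if k ≤ 3. Then for every generating set S of Γ_n there is c > 0 such that*

$$D_S(\ell)\ge c\,\ell^{k/(k+1)}\qquad\text{for all }\ell .$$

Here n does not depend on S. So finitely presented groups achieve every exponent below 1 for all generating sets at once.

No infinite nilpotent group has linear depth. Otherwise, by Pansu's theorem [P] that the rescaled word metrics converge to a Carnot metric, the Carnot distance from the identity would have a local maximum. Dilations rule this out. Among finitely generated groups, however, linear depth can be achieved, even for retreat depth.

**Theorem B.** *There is a 3-generated, residually finite, solvable group Δ with the following property. For every generating set there are c > 0 and elements g of arbitrarily large length whose retreat depth is at least c|g|.*

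To my knowledge, no group was known to have linear depth for every generating set, or unbounded retreat depth for every generating set.

Cleary and Riley asked whether their group G has unbounded depth for all generating sets. It does not.

**Theorem C.** *G has a generating set for which every element has depth at most 3. It has another for which there are elements g of arbitrarily large length with retreat depth at least c|g|, for some c > 0.*

This also gives a negative answer to Gournay's question [G] whether bounded retreat depth is independent of the generating set among finitely presented groups.

I do not obtain a single finitely presented group with linear depth for every generating set. In particular, Δ is not claimed to be finitely presented.

## 2. Proof of Theorem A

We compare words with plane curves, in the spirit of Stoll [S]. As in the Heisenberg case [W3, BB], we look near a central element, because the base point of a loop representing it can be moved. The new ingredient is a polynomial dual to the shortest loop. We show that its derivatives oscillate enough to absorb every small perturbation of low degree.

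Fix n and S. Implied constants depend only on these, except in Lemma 4.

### 2.1. Words and curves

Write elements of Γ_n as (f,x), with (f,x)(f′,x′) = (f+t^x f′, x+x′). Let V be the space of real polynomials in X of degree at most n. Regard f as an element of V* through t^i(P) = P(i). This is well defined because differences of order n+1 vanish on V.

Let e_j ∈ V* be the coefficient of X^j, and put e = e_n. Set z = ((t−1)^n, 0). As a functional, (t−1)^n = n!·e.

For s = (f,x) put s̄ = (x, f(1)) ∈ ℤ², where f(1) is the value of f on the constant polynomial. The map s ↦ s̄ is a surjective homomorphism. Give ℝ² the norm whose unit ball is the convex hull of {s̄ : s ∈ S}.

A polygonal curve γ in the (x,y)-plane defines the functional ξ_γ(P) = ∫_γ P(x) dy. Its *shadow* is its projection to the x-axis.

A word w of length ℓ gives a curve γ_w from the origin, with steps s̄ and length at most ℓ. If w represents (f,x), then

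$$f(P)-\xi_{\gamma_w}(P)=O(\ell\max|P'|),\tag{1}$$

where the maximum is taken over an O(1)-neighbourhood of the shadow. Indeed, a letter (f_s,x_s) read at abscissa x₀ contributes f_s(1)P(x₀) + O(max|P′|) to each term.

**Lemma 1.** *Let L be large. Let γ be a polygonal curve from the origin, of length O(L), whose shadow has length at least a fixed positive multiple of L. Suppose that g = (f,x) ∈ Γ_n, that γ ends at abscissa x, and that*

$$(f-\xi_\gamma)(X^j)=O(L^j)\qquad(0\le j\le n).$$

*Then |g| ≤ length(γ) + O(1).*

*Proof.* We first round γ to a word by a greedy rule, as in [W3]. Traverse γ at unit speed and then rest until time ⌈length(γ)⌉. Each unit-time increment is a convex combination of the vectors s̄.

Keep an account for each s ∈ S, initially zero. At each step, add the coefficients of the combination to the accounts, output a letter with the largest account, and subtract 1 from that account. After each step the accounts sum to zero and all exceed −1, so they stay bounded.

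The resulting curve γ_w = (x̃,ỹ) therefore stays within O(1) of γ. Integrating the last term by parts gives

$$\int x^jdy-\int\tilde x^jd\tilde y=\int(x^j-\tilde x^j)\,dy+\int\tilde x^j\,d(y-\tilde y)=O(L^j).$$

Append O(1) letters to correct the final abscissa. By (1), the word now represents (f−h, x), where h(X^j) = O(L^j).

Choose integers x₀ and b ≍ L such that [x₀, x₀+nb] lies in the shadow of γ. Write t^{−x₀}h = Σ h_j(t−1)^j. The integers $h_j=h\big(\binom{X-x_0}{j}\big)$ are O(L^j).

Take the least j with h_j ≠ 0. Expansion in base b writes h_j as a sum of O(1) products ±b₁⋯b_j with 1 ≤ b_i ≤ b. Moreover,

$$\prod_{i=1}^j(t^{b_i}-1)=b_1\cdots b_j\,(t-1)^j+\sum_{i>j}O(L^i)\,(t-1)^i .$$

Subtract the corresponding products and repeat with the next coefficient. This expresses h as a sum of O(1) terms ±t^i with i in the shadow. Each term can be added by inserting a bounded word at a point where γ_w is within O(1) of abscissa i. ∎

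### 2.2. A convex problem

Put τ = ‖(0,1)‖. For |u| ≤ τ define

$$p(u)=\min_{\alpha\in\mathbb R}\big(\|(1,\alpha)\|-u\alpha\big),\qquad \omega(u)=p(u)+p(-u).$$

The minimum is attained at one of the finitely many breakpoints of α ↦ ‖(1,α)‖. Thus ω is even, concave and piecewise linear, and ω(0) > 0. Also ω ≥ 0, because ‖(1,α)‖ + ‖(1,β)‖ ≥ τ|α−β|.

Let 𝒦 = {T ∈ V : |T| ≤ τ on [−1,1]}, a compact convex set. For ξ ∈ V* define

$$F(\xi)=\max_{T\in\mathcal K}\Big(\xi(T)+\int_{-1}^1\omega(T(X))\,dX\Big).\tag{2}$$

The function F is convex and Lipschitz. By the standard formula for a maximum of affine functions, its one-sided derivative at ξ in the direction ζ is the maximum of ζ(T) over the maximizers T in (2).

Say that step functions α, β on an interval J *realize* ξ if ξ(P) = ∫_J P·(α−β) for all P ∈ V. Their *cost* is

$$\int_J\big(\|(1,\alpha)\|+\|(1,\beta)\|\big).$$

They describe a curve crossing J rightwards with slope α and returning with slope β.

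**Lemma 2.**

1. *A closed polygonal curve γ with shadow [−1,1] has length at least F(ξ_γ).*
2. *F(ξ) is the infimum of the costs of realizations of ξ on [−1,1].*

*Proof.* For T ∈ 𝒦, considering each sign of ẋ gives

$$\|(\dot x,\dot y)\|-T(x)\dot y+p(-T(x))\dot x\ \ge\ \omega(T(x))\max(\dot x,0).$$

Integrate around γ. The third term integrates to zero. The right side integrates to at least ∫ω(T), since γ crosses almost every point of its shadow rightwards. This proves 1.

The infimum in 2 is a finite convex function on V*, so it equals its Legendre biconjugate. Its conjugate at T is

$$\sup_{\alpha,\beta}\int_{-1}^1\big(T\alpha-\|(1,\alpha)\|-T\beta-\|(1,\beta)\|\big).$$

This equals −∫ω(T) if T ∈ 𝒦, and +∞ otherwise. So the biconjugate is F. ∎

For m > 0, taking T = 0 and T = τX^n gives F(me) ≥ max(2ω(0), τm). Hence F(me)/m^{1/(n+1)} attains its minimum at some M > 0. With F₀ = F(Me), we have

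$$F(me)\ge F_0\,(m/M)^{1/(n+1)}\qquad(m>0).\tag{3}$$

Let 𝒯 be the compact convex set of maximizers in (2) for ξ = Me.

### 2.3. The extremal polynomial

Let C_m denote the Chebyshev polynomial, so that C_m(cos θ) = cos mθ.

**Lemma 3.** *Exactly one T ∈ 𝒯 satisfies*

$$(n+1)M\,e(T)=F_0.\tag{4}$$

*It has n simple zeros in (−1,1), it satisfies T(−X) = (−1)^n T(X), and*

$$\int_{-1}^1|T|\le 2^{2-n}e(T).\tag{5}$$

*Proof.* **Existence.** The left and right derivatives of m ↦ F(me) at M are the minimum and maximum of e on 𝒯. By (3), the number F₀/((n+1)M) lies between them. So some T ∈ 𝒯 satisfies (4). Any such T has degree n.

**Oscillation.** Let T ∈ 𝒯 satisfy (4). Let τ₁ be the largest u ∈ [0,τ] with ω(u) = ω(0), and put

$$B=\{X\in[-1,1]: |T(X)|\ge\tau_1,\ T(X)\ne0\}.$$

We claim that no polynomial Q of degree less than n has QT < 0 throughout B.

Suppose one does. We may take Q ≠ 0. After multiplying by factors 2±X, we may assume that Q has degree n and e(Q) > 0. Since B contains all points where |T| = τ, we have T+εQ ∈ 𝒦 for small ε > 0. The derivative of the objective in this direction is

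$$Me(Q)+\int\omega'(T)\,Q .$$

The integrand is nonnegative almost everywhere on B and zero almost everywhere off B. So the derivative is positive, a contradiction.

The claim implies that T changes sign n times in (−1,1). It also implies that B has at least n+1 components. Otherwise we could build Q by placing a simple zero between each pair of consecutive components on which T has opposite signs. The right endpoints of the first n components are distinct points where |T| = τ₁.

**Uniqueness.** Let T₁, T₂ ∈ 𝒯 satisfy (4), and let T be their mean. Then T also lies in 𝒯 and satisfies (4). By concavity and optimality, ω is affine between T₁(X) and T₂(X) for every X ∈ [−1,1].

But ω is not affine on any nondegenerate subinterval of [−τ,τ] centred at ±τ₁. So T₁−T₂ vanishes at the n points just found. Its degree is less than n, so T₁ = T₂. The parity statement follows, because (−1)^n T(−X) is also a maximizer satisfying (4).

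**The bound (5).** Let μ = ½∫|T| ≤ τ. Since ω is even and concave, Jensen's inequality gives

$$\int\omega(\mu C_n)\ge2\omega(\mu)\ge\int\omega(T).$$

As μC_n ∈ 𝒦, optimality forces e(T) ≥ e(μC_n) = 2^{n−1}μ. ∎

Call this polynomial T\*. It depends on S, but (5) does not. This is what allows n to be chosen before S.

**Lemma 4.** *For k and n as in Theorem A, every nontrivial linear combination of T\* and its first k−1 derivatives takes a negative value in (−1,1).*

*Proof.* We may assume n ≥ k. Let T be the multiple of T\* with e(T) = 2^n. Then ∫|T| ≤ 4.

Suppose that P = Σ_{i<k} c_i T^{(i)} is nonzero and nonnegative on [−1,1]. Replacing P by P(X)+P(−X), we may assume that P is even.

If k = n = 1, this is impossible. If k = n = 2, then P is a multiple of T. If k = n = 3, then P is a multiple of T′. In the last two cases P changes sign by Lemma 3.

Now let n be odd, and let implied constants depend only on k. Since P is even and T is odd, c₀ = 0. Normalize so that max_i |c_i| n^{i/2} = 1, and let the maximum be attained at j ≥ 1. Put

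$$N=n-j+2k,\qquad \psi=(1-X^2)^{k-1/2},\qquad \varphi=\psi\,C_N .$$

With X = cos θ we have φ = sin^{2k−1}θ · cos Nθ. Each application of d/dX = −(sin θ)^{−1} d/dθ lowers the power of sin θ by at most two and introduces at most one factor N. So for i < k we have ψ^{(i)} = O(1) and φ^{(i)} = O(n^i), and these functions vanish at ±1. Integration by parts gives

$$\int T^{(i)}\psi=O(1),\qquad \int T^{(i)}\varphi=O(n^i).$$

Since P ≥ 0 and |φ| ≤ ψ,

$$\Big|\int P\varphi\Big|\le\int P\psi=O(1).\tag{6}$$

On the other hand, C_N is orthogonal to all polynomials of lower degree for the weight (1−X²)^{−1/2}, and its inner product with X^N is π2^{−N}. Apply this to (1−X²)^k T^{(i)}, which has degree N+j−i. The terms c_i∫T^{(i)}φ behave as follows.

- For i > j they vanish.
- For i < j they are O(n^{i/2}), hence O(n^{(j−1)/2}).
- For i = j the absolute value is n^{−j/2} · π2^{j−2k} · n(n−1)⋯(n−j+1) ≍ n^{j/2}.

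As j ≥ 1, this contradicts (6) once n is large in terms of k. ∎

### 2.4. Small perturbations cost nothing

**Lemma 5.** *There is δ > 0 with the following property. For every λ = (λ₀,…,λ_{k−1}) with |λ| < δ, there is an interval J ⊇ [−δ,δ] on which the infimal cost of realizing Me + Σ_{j<k} λ_j e_j is at most F₀.*

*Proof.* Take J = [σ(−1−c), σ(1−c)], with |c| < 1 and σ near 1. By Lemma 2 and the substitution x = σ(X−c), the infimal cost is H(λ,σ,c) = σF(ξ), where

$$\xi(T)=M\sigma^{-n-1}e(T)+\sum_{j<k}\lambda_j\,\sigma^{-j-1}\,\frac{T^{(j)}(c)}{j!}.$$

In particular H(0,1,c) = F₀ for every c.

Fix a unit vector λ. By Lemma 4, choose c ∈ (−1,1) such that Σ λ_j T^{(j)}(c)/j! < 0 for T = T\*. For b ∈ ℝ, the right derivative of H(ελ, 1+εb, c) at ε = 0 is

$$\max_{T\in\mathcal T}\Big[b\big(F_0-(n+1)Me(T)\big)+\sum_{j<k}\lambda_j\frac{T^{(j)}(c)}{j!}\Big].$$

The bracket is affine in b and in T, and 𝒯 is compact and convex. By the minimax theorem, the infimum over b can be exchanged with the maximum over T. By Lemma 3, the infimum of the bracket over b is −∞ unless T = T\*, and for T = T\* it is negative. So some b makes the derivative negative.

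The function H is Lipschitz in its first argument, uniformly for σ near 1. Hence the same b and c give H(ελ′, 1+εb, c) ≤ F₀ for all λ′ in a neighbourhood of λ and all ε below a common positive threshold. Cover the unit sphere by finitely many such neighbourhoods. Only finitely many pairs (b,c) occur, so a single δ works. ∎

### 2.5. Conclusion

For a large integer N, define L by n!·N = ML^{n+1}, and put r = L^{k/(k+1)}.

**Upper bound.** We show that

$$|z^Ng|\le F_0L+O(1)\qquad\text{whenever }|g|\le r.\tag{7}$$

Write g = (f,x). Then x = O(r) and f(X^j) = O(r^{j+1}).

By Hahn–Banach there is a fixed κ with τ|β−κ| ≤ ‖(1,β)‖ for all β. Consequently

$$\|(1,\alpha-\beta+\kappa)\|\le\|(1,\alpha)\|+\|(1,\beta)\|.\tag{8}$$

Put ν(P) = κ∫₀^x P, and for j < k put λ_j = L^{−j−1}(f−ν)(X^j). These numbers tend to zero as L → ∞, uniformly in g.

Apply Lemma 5, choose a realization within 1/L of the infimum, and dilate it by L. We get step functions α, β on an interval containing [−δL, δL], of cost at most F₀L+1, which realize

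$$ML^{n+1}e+\sum_{j<k}(f-\nu)(X^j)\,e_j .\tag{9}$$

Suppose x ≥ 0. Travel from 0 to the left end of the interval, then to the right end, then back to x. Use slope α rightwards and slope β leftwards. The exception is [0,x], which is crossed only once; there use slope α−β+κ. If x < 0, visit the right end first, and use slope β−α+κ on [x,0].

By (8), the resulting curve has length at most F₀L+1. Its functional is (9) plus ν.

The functional of z^N g is ML^{n+1}e + f. The two functionals agree on X^j for j < k. For j ≥ k they differ by O(r^{j+1}), which is O(L^j) by the choice of r. Lemma 1 now gives (7).

**Lower bound.** A geodesic word for z^N has length ℓ = O(L), by (7), and its curve is closed. Let its shadow, which contains 0, have length 2σ. By (1) with P = X^n, we have ML^{n+1} = O(ℓ(σ+1)^n). Hence σ ≍ L.

Translate the curve and scale it by 1/σ, so that its shadow is [−1,1]. By (1), its functional becomes M(L/σ)^{n+1}e + O(1/σ). Lemma 2 and (3) give

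$$|z^N|\ \ge\ \sigma F\big(M(L/\sigma)^{n+1}e\big)-O(1)\ \ge\ F_0L-O(1).$$

**Producing a dead end.** We now have an integer C, independent of N, such that |z^N g| ≤ |z^N| + C whenever |g| ≤ r. We finish with the argument of Warshall's Fuzz Lemma [W2].

Start at z^N. As long as the current element has depth at most r/(C+1), move to a longer element within that distance. It is impossible to make C+1 such moves. So some element of length F₀L + O(1) has depth greater than r/(C+1). Consecutive values of L differ by O(1), and Theorem A follows. ∎

## 3. Proof of Theorem B

We use the following observation here and in Section 4.

**Trap principle.** Let U be a finite set and g a longest element of U. Suppose that every vertex outside U adjacent to U has length at most |g|−r. Then g has retreat depth at least r, since any path from g to a longer element must leave U.

In a lamplighter group, stopping the last journey early saves travel. For an arbitrary generating set it may also lose a cheap opportunity to switch lamps, and this is how deep dead ends can disappear. We build elements that force many journeys across the same interval. By pigeonhole, at some stage two further journeys give almost no help with the lamps.

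### 3.1. The group

The construction is a diagonal product, in the style of B. H. Neumann [N] and Brieussel–Zheng [BZ]. Each group below has generators a, b, t. The elements a_y = t^y a t^{−y} and b_y = t^y b t^{−y} are called *lamps of index y*.

Let Λ = (ℤ/2 × ℤ/2) ≀ ℤ, where a and b generate the lamp group at 0 and t is the shift.

For even k, let Dih_k = ⟨α,β | α², β², (αβ)^k⟩. Its element (αβ)^{k/2} = (βα)^{k/2} has length k. Let W_{n,k} be the subgroup of Dih_k ≀ (ℤ/n²) generated by the following elements:

- the shift t;
- a, equal to α at site 0;
- b, equal to β at site 2n+k.

Given integers n₁ < n₂ < ⋯, *level m* is the finite product of the groups W_{n_m,k} for k = 2, 4, …, 2m. Let Δ be the subgroup generated by the diagonal elements a, b, t in the product of Λ and all the levels. It is residually finite and solvable of derived length at most 3, because all the factors are.

Choose the n_m inductively. The diagonal product of Λ and the levels below m maps onto Λ with finite kernel. Let ρ_m bound the lengths, in a, b, t, of the elements of this kernel. With n₀ = 1, take

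$$n_m\ge\max(10m,\ 2n_{m-1},\ \rho_m^2).$$

Fix m and put n = n_m. Let Δ_m be the quotient of Δ obtained by forgetting the levels below m. It has three properties.

**(P1)** *The lamps with indices in any interval of length 2n generate an elementary abelian 2-group, which injects into Λ.*

The a-lamps commute with each other, and so do the b-lamps. In W_{n_i,k}, the lamps a_y and b_{y′} commute unless y−y′ ≡ 2n_i+k mod n_i². For i ≥ m and |y−y′| ≤ 3n, this congruence forces i = m and y−y′ = 2n+k. This proves commutativity. Injectivity holds because the lamps are independent in Λ.

**(P2)** *For even k with 2 ≤ k ≤ 2m, put A_k = a_{n+k} and B = b_{−n}. Then*

$$z_k:=(A_kB)^{k/2}=(BA_k)^{k/2}.$$

This is the dihedral relation in W_{n,k}. In every other factor of Δ_m the two lamps commute.

**(P3)** *The kernel of Δ → Δ_m is finite, and its elements have length at most √n in a, b, t.*

Such an element agrees, in Λ and the lower levels, with a word of length at most ρ_m. That word is trivial in Λ, hence in Δ_m by (P1). So it represents the given element in Δ.

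### 3.2. Length estimates

Fix a generating set S of Δ. Write each generator as a word of length at most R in a, b, t^{±1}. Let π: Δ → ℤ be the exponent sum of t. Choose s ∈ S maximizing π, and put v = π(s) ≥ 1.

The *positions* of a word are the values of π on its prefixes. A word equals a product of lamps followed by a power of t. A letter read at position x contributes lamps with indices in [x−R, x+R].

By (P3), S-lengths in Δ and Δ_m differ by O(√n). We work in Δ_m. Let E be the finite group generated by the lamps with indices in [−n/2, n/2], and put

$$\Phi_k=\max_{u\in E}|z_ku| .$$

We have Φ₂ ≤ C₀n, with C₀ depending only on S. Fix an even integer K > max(2, 16vC₀), and let m be large. From now on implied constants depend only on S and K. For k ≤ K we have Φ_k = O(n), and E commutes with A_k and B by (P1).

Consider a geodesic word for z_k u, where k ≤ K and u ∈ E. All its lamps have index O(n). Among such lamps, only A_k and B act at site n+k of W_{n,k}. The final value at that site has length k in Dih_k. Therefore:

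> (∗) The word makes k successive visits, alternately to within R of n+k and to within R of −n, starting on either side.

The word starts and ends at position 0, and each letter moves by at most v. Hence

$$\Phi_k\ge 2kn/v-O(1).\tag{10}$$

**Lemma 6.** *For even k with 2 ≤ k ≤ K−2, for u ∈ E and for |x| ≤ n/3,*

$$|z_{k+2}\,u\,t^x|\le\Phi_k+\frac{4n-|x|}{v}+O(\sqrt n).$$

*Proof.* Let u′ ∈ E, and take a geodesic word for z_k u′.

*Step 1: trim the word.* It has O(n) letters. By averaging, there is an integer y ∈ [n−2√n, n−√n] such that the word visits the R-neighbourhoods of ±y only O(√n) times.

Each maximal excursion outside [−y,y] starts and ends at positions in [−y,y] within R of the same endpoint. Replace each excursion by a bounded word for the power of t with the same displacement. This adds at most O(√n) letters.

Only lamps whose index has absolute value at least y−O(1) are affected. All lamps of the new word have index of absolute value at most y+O(1). So in Λ the new word differs from u′ only at lamps within O(1) of ±y.

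By (∗), the new word still makes k alternating visits to within R of ±y. Insert bounded words at two of these visits to correct the discrepancy. By (P1), the result represents u′ in Δ_m. Its length is at most Φ_k + O(√n).

*Step 2: insert new lamps.* Put A = A_{k+2}. At each of the k visits, insert a word of length O(√n) which contributes the lamp A if the visit is near y, and the lamp B if it is near −y.

Since y ≤ n−√n, property (P1) shows that A and B commute with every lamp of the word from Step 1. Thus

$$|u'P|\le\Phi_k+O(\sqrt n),$$

where P is either (AB)^{k/2} or (BA)^{k/2}.

*Step 3: add two journeys and stop early.* Suppose x ≥ 0. By (P2), z_{k+2} equals BPA in the first case and PBA in the second.

Put j = ⌊n/v⌋ and i = ⌊x/v⌋. The lamps of s^j commute with A by (P1). So A = s^j c s^{−j}, where c = a_{n+k+2−jv} has bounded length. It follows that

$$|As^i|\le 2n/v-i+O(1).$$

Similarly |B| ≤ 2n/v + O(1). Since u′ commutes with A and B,

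$$|z_{k+2}u's^i|\le|u'P|+|B|+|As^i|\le\Phi_k+\frac{4n-x}{v}+O(\sqrt n).$$

Now s^i = u₀t^{iv} with u₀ ∈ E. Take u′ = uu₀^{−1}, and correct the final power of t at bounded cost.

For x < 0, use the expression for z_{k+2} that ends in B, and use s^{−1} in place of s. ∎

### 3.3. The trap

Some even k with 2 ≤ k ≤ K−2 satisfies

$$\Phi_{k+2}\ge\Phi_k+\frac{4n}{v}-\frac{n}{8v}.\tag{11}$$

Otherwise, summing over k would give Φ_K ≤ C₀n + 2Kn/v − Kn/(16v). For large n this contradicts (10), by the choice of K.

For such a k, let U ⊂ Δ be the preimage of

$$\{z_{k+2}\,u\,t^x : u\in E,\ |x|\le n/4\}.$$

This set is finite. A longest element g of U satisfies Φ_{k+2} ≤ |g| = O(n).

A vertex outside U adjacent to U projects to some z_{k+2} u t^x with u ∈ E and n/4 < |x| ≤ n/4+R. By Lemma 6, (P3) and (11), its length is at most

$$\Phi_k+\frac{4n}{v}-\frac{n}{4v}+O(\sqrt n)\ \le\ |g|-\frac{n}{8v}+O(\sqrt n).$$

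So for every large m, the element g has retreat depth at least n_m/(9v), and |g| ≍ n_m. This proves Theorem B. ∎

## 4. Proof of Theorem C

We use the standard model G ≅ 𝓡 ⋊ Q (see [CR, §2] and [BNW]). Here

$$\mathcal R=\mathbb F_2[x,x^{-1},(1+x)^{-1}],\qquad Q=\langle x,1+x\rangle\cong\mathbb Z^2,$$

and (f,q)(f′,q′) = (f+qf′, qq′).

Let h₁, h₂, h₃ be the orders of vanishing at 0, 1 and ∞. The map h = (h₁,h₂,h₃) identifies Q with the integer triples of sum zero. For a finite nonempty Y ⊂ Q put

$$\mathcal L(Y)=\{f\in\mathcal R: h_i(f)\ge\min_Y h_i\ \text{ for }i=1,2,3\}.$$

If Y and Y′ intersect, then 𝓛(Y∪Y′) = 𝓛(Y) + 𝓛(Y′). To see this, translate a common point to 1 and use partial fractions.

Given a symmetric generating set Σ of Q containing 1, define

$$S_\Sigma=\{(f,q):q\in\Sigma,\ f\in\mathcal L(\{1,q\})\}.$$

This set is finite and symmetric. The sum formula gives the following description, which also shows that it generates G.

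> (∗∗) An element (f,q) is a product of ℓ ≥ 1 elements of S_Σ if and only if some Σ-walk of ℓ steps from 1 to q meets each of the three sets {h_i ≤ h_i(f)}.

**Bounded depth.** Put u = x(1+x) and Σ = {x^{±1}} ∪ {u^i : |i| ≤ 3}. The elements u and x form a basis of Q, and

$$h(u^ix^j)=(i+j,\ i,\ -2i-j).$$

Let g = (f, u^i x^j). Suppose first that j ≥ 0, and put g′ = (f, u^i x^{j+3}). Take a shortest walk for g′ as in (∗∗). Let j+H be its largest x-exponent, so that H ≥ 3.

Replace every x-exponent j′ along the walk by min(j′,j). The walk now ends at u^i x^j, and at least 2H−3 of its steps become trivial and can be deleted. At each vertex, h₁ and h₂ do not increase, and h₃ increases by at most H. One detour of ⌈H/3⌉ steps u³, followed by its reverse, restores the third condition in (∗∗). Therefore

$$|g|\le|g'|-(2H-3)+2\lceil H/3\rceil<|g'|.$$

If j < 0, take g′ = (f, u^i x^{j−3}), let j−H be the smallest x-exponent, and replace j′ by max(j′,j). Now only h₁ can increase, by at most H. A detour using u^{−3} gives the same inequality.

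In both cases g′ is within distance 3 of g. So every element has depth at most 3.

**Linear retreat depth.** Take Σ = {1, x^{±1}, (1+x)^{±1}, (x/(1+x))^{±1}}. This is essentially the Diestel–Leader generating set, for which unbounded ordinary depth was proved in [ST]. Each nontrivial step raises one coordinate of h by 1 and lowers another by 1.

Let n be a positive multiple of 4, and consider the finite set

$$U=\{(f,q): h_i(f)\ge-n\ \text{ and }\ h_i(q)>-n/4\ \text{ for all }i\}.$$

By (∗∗), its elements have length O(n).

The set U contains (x^{−n} + (1+x)^{−n} + x^n, 1). A walk for this element visits all three sets {h_i ≤ −n}, say in the order 1, 2, 3. It needs n steps before the first visit and n steps after the third. At the first visit h₂+h₃ ≥ n, so bringing h₂ and then h₃ down to −n takes at least 3n steps. Hence this element has length at least 5n.

A vertex (f,q) outside U adjacent to U has all h_i(f) ≥ −n and min_i h_i(q) = −n/4. Say h₃(q) = −n/4, so that h₁(q), h₂(q) ≤ n/2. The route

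$$(0,0,0)\to(-n,0,n)\to(0,-n,n)\to(n/2,\,n/2,\,-n)\to h(q)$$

satisfies (∗∗) and has length n + n + 2n + 3n/4 = 5n − n/4. By the trap principle, a longest element of U has retreat depth at least n/4. ∎
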